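\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Mx}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iii}{\vert\kern-0.25ex\vert\kern-0.25ex\vert}

\begin{document}

\title[The Duffy de Rham complex in any dimension]{The Duffy de Rham complex in any dimension and low-order-refined preconditioning with optimal oversampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct high-order finite element de Rham complexes on simplicial meshes of any dimension whose stiffness matrices are spectrally equivalent, uniformly in the degree $N$, to the lowest-order matrices on a collapsed lattice.
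Such an equivalence was previously known on triangles.
The spaces contain the standard Lagrange, N\'ed\'elec, and Raviart--Thomas spaces, and their degrees of freedom are integrals over the lattice cells.
The equivalence includes the $H^1$ and $L^2$ mass matrices, and it extends to all mass matrices after a local enrichment.
The lattice has $N+\mathcal O(\log N)$ intervals per edge.
We prove that this is optimal: in three or more dimensions, a lattice with $M$ intervals gives a condition number of order at least $\log N/(M-N+1)$, wherever its points are placed.
In particular, the two-dimensional theorem, in which $M=N$, does not extend verbatim to tetrahedra.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper studies low-order-refined preconditioning for high-order finite elements on simplices.
The idea, due to Orszag \cite{Orszag}, is to precondition a high-order matrix by the sparse lowest-order matrix that has the same unknowns on a refined mesh.
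If the two matrices are spectrally equivalent uniformly in the degree $N$, then a good solver for the sparse one preconditions the high-order one, which need not be assembled.
On quadrilaterals and hexahedra, the equivalence is classical in $H^1$ \cite{Canuto,CGQ} and holds for the whole de Rham complex \cite{Dohrmann,PKD}.
It has recently been carried over to nonconforming meshes with variable degree \cite{Qin}.

Less is known on simplices.
Chalmers and Warburton \cite{CW} improved the conditioning on triangles by giving the low-order space additional nodes.
The closest work to ours is that of Pazner \cite{Pazner}, who built a de Rham complex on triangles from the Duffy transformation.
He proved uniform equivalence for the Laplacian, the curl--curl operator, and the $L^2$ mass matrix, on a collapsed Gauss--Lobatto lattice with $N$ intervals per edge.
His theorem excludes the $H^1$ and $H(\operatorname{curl})$ mass matrices, and he leaves three dimensions open.
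Khurana et al.\ \cite{Khurana} have since implemented low-order-refined preconditioners on tetrahedra and prisms, and they note that no equivalence bound is available for those elements.

We keep the framework of \cite{Pazner}: collapsed coordinates, cell integrals as degrees of freedom, and the identity as transfer operator.
However, we let the number $M$ of lattice intervals exceed $N$, and we enlarge the high-order spaces to match.
Our results are as follows.
\begin{enumerate}
\item In every dimension and for every form degree, uniform equivalence holds with $M=N+\mathcal O(\log N)$ (Theorem~\ref{thm:main}).
It covers all stiffness matrices and the $H^1$ and $L^2$ mass matrices.
It also covers every combination $\mu\cdot\text{mass}+\nu\cdot\text{stiffness}$ with $\nu\ge h^2N^{-4}\mu$, where $h$ is the element size.
The same is true on Gauss--Lobatto lattices with $M=(1+\delta)N+\mathcal O(1)$, for any fixed $\delta>0$.
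\item The threshold $h^2N^{-4}$ is sharp for these spaces (Proposition~\ref{prop:threshold}).
It disappears if both complexes receive a bounded number of additional unknowns per lattice line (Theorem~\ref{thm:mass}).
\item In dimension three or more, uniform equivalence for the Laplacian requires $M-N\gtrsim\log N$, for any choice of points and of univariate space containing the polynomials of degree $N$ (Theorem~\ref{thm:lower}).
\end{enumerate}

The difficulty is that the Duffy transformation produces a different Jacobi weight in each direction, whereas conformity on a general mesh calls for the same points in all directions.
One interpolation operator must therefore be stable in many weights at once.
We construct such an operator by inserting a bounded number of points at each dyadic distance from the endpoints.
The lower bound shows that this many insertions are needed.

Section~\ref{sec:fem} defines the spaces and their degrees of freedom.
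Section~\ref{sec:lor} proves the equivalences and the lower bounds, and Section~\ref{sec:conclusions} concludes.
The paper is theoretical and reports no computations.

\begin{remark}[Notation]
The constants implied by $\lesssim$, $\gtrsim$, and $\approx$ may depend on the dimension $d$, on shape regularity, and on parameters declared to be fixed.
They never depend on $N$, the mesh size, or the coefficients $\mu$ and $\nu$.
We write $\PP^N$ for the univariate polynomials of degree at most $N$, and $\|\cdot\|$ for the $L^2$ norm.
We use differential forms as in \cite{AFW}.
For $d=3$, the form degrees $k=0,1,2,3$ correspond to $H^1$, $H(\operatorname{curl})$, $H(\operatorname{div})$, and $L^2$, and $\Pp_N^-\Lambda^k$ denotes the standard Lagrange, N\'ed\'elec, Raviart--Thomas, and discontinuous elements.
\end{remark}

\section{Finite element spaces}
\label{sec:fem}

\subsection{Duffy transformation}

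Let $\Delta^n=\{x\in\R^n: 0\le x_1\le\dots\le x_n\le1\}$, and let $\Delta^0$ be a point.
The map
\[
 \varphi:\Delta^{n-1}\times[0,1]\to\Delta^n,\qquad \varphi(x,t)=(tx,t),
\]
presents $\Delta^n$ as a cone with base $t=1$ and apex $t=0$.
We order the vertices recursively, with the apex last.
Iterating $\varphi$ gives the Duffy map $x_i=t_it_{i+1}\cdots t_n$ from the unit cube onto $\Delta^n$.

We identify a $k$-form on $\Delta^n$ with its pullback $\omega=\alpha(t)+\dd t\wedge\beta(t)$, where $\alpha(t)$ and $\beta(t)$ are forms on $\Delta^{n-1}$.
For a function $a$ on $[0,1]$ with values in a Hilbert space, put
\[
 \|a\|_{(b)}^2=\int_0^1\|a(t)\|^2\,t^b\,dt.
\]
The coframe $(t\,\dd x_1,\dots,t\,\dd x_{n-1},\dd t)$ differs from the Cartesian one by a unipotent matrix with bounded entries, and $\det D\varphi=t^{n-1}$.
Hence
\begin{equation}
 \label{eq:cone-norm}
 \|\omega\|^2\approx\|\alpha\|_{(b)}^2+\|\beta\|_{(b+2)}^2,\qquad b=n-1-2k,
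\end{equation}
where $\alpha$ and $\beta$ take values in $L^2(\Delta^{n-1})$.

\subsection{Construction of spaces}

We build the spaces one cone at a time.
Related constructions appear in \cite{Bossavit} for Whitney forms and in \cite{NP} for pyramids.

\begin{definition}
A \emph{generating family} consists of finite-dimensional spaces $U_0,\dots,U_{d-1}$ of continuous piecewise polynomials on $[0,1]$, such that $a(t)=\mathcal O(t^{k+1})$ as $t\to0$ for all $a\in U_k$.
It generates the spaces $X^0(\Delta^0)=\R$ and, for $1\le n\le d$,
\[
 X^0(\Delta^n)=\R\oplus Y^0,\qquad X^k(\Delta^n)=Y^k\oplus\dd Y^{k-1}\quad(1\le k\le n),
\]
where $Y^k=U_k\otimes X^k(\Delta^{n-1})$ for $k<n$, and $Y^n=\{0\}$.
\end{definition}

The sums are direct because $\gamma\in Y^{k-1}$ vanishes at $t=0$, and the $\dd t$ component of $\dd\gamma$ is $\partial_t\gamma$.
Clearly $\dd X^k\subseteq X^{k+1}$.
For $d=2$, the family $U_k=t^{k+1}\PP^{N-1}$ generates the three spaces of \cite{Pazner}, with $t=1-y$.

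\begin{proposition}
\label{prop:trace}
Every $\omega\in X^k(\Delta^n)$ is bounded and has the bounded weak derivative $\dd\omega$.
Its trace on any facet, with the induced vertex order, belongs to $X^k(\Delta^{n-1})$.
\end{proposition}
\begin{proof}
We use induction on $n$.
The spaces are spanned by constants and by the forms $a\eta$ and $\dd(a\eta)=a\,\dd\eta+a'\,\dd t\wedge\eta$, with $a\in U_j$ and $\eta\in X^j(\Delta^{n-1})$.
These are bounded, since $a=\mathcal O(t^{j+1})$ and $a'=\mathcal O(t^j)$.
The trace of $a\eta$ is $a(1)\eta$ on the base, and it is $a\operatorname{tr}\eta$ on the cone over a facet of the base.
(For $n=1$, the second facet is the apex.)
Traces commute with $\dd$, which gives the second claim.

On the cube, the forms are built from tensor products of continuous piecewise polynomials and their differentials, so Stokes' theorem applies there.
On the collapsed faces $t_i=0$, $i\ge2$, every component containing $\dd t_1$ vanishes, both for these forms and for pullbacks of smooth forms.
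These faces therefore contribute nothing to Green's formula, and $\dd\omega$ is the weak derivative.
\end{proof}

\begin{proposition}
\label{prop:poly}
If $t^{k+1}\PP^{N-1}\subseteq U_k$ for all $k$, then $\Pp_N^-\Lambda^k(\Delta^n)\subseteq X^k(\Delta^n)$.
\end{proposition}
\begin{proof}
Let $\iota$ be contraction with the position vector $t\partial_t$.
We recall three facts from \cite[Section 3]{AFW}.
First, $\Pp_N^-\Lambda^k=\Pp_{N-1}\Lambda^k+\iota\Pp_{N-1}\Lambda^{k+1}$.
Second, these spaces are preserved by traces.
Third, $\dd\iota+\iota\dd$ acts as multiplication by $m+k$ on $k$-forms with homogeneous coefficients of degree $m$.
It thus suffices to show $\iota\zeta\in Y^k$ for every $(k+1)$-form $\zeta$ with homogeneous coefficients of degree $m\le N-1$.
The form $\iota\zeta$ has no $\dd t$ component, so by homogeneity it equals $t^{m+k+1}\eta$, where $\eta$ is its trace on the base.
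By induction, $\eta\in\Pp_N^-\Lambda^k(\Delta^{n-1})\subseteq X^k(\Delta^{n-1})$.
\end{proof}

\subsection{Degrees of freedom}

Choose points $0=\xi_0<\xi_1<\dots<\xi_M=1$, and put $I_j=[\xi_{j-1},\xi_j]$ and $h_j=\xi_j-\xi_{j-1}$.
The cells of the \emph{collapsed lattice} on $\Delta^n$ are the apex and the sets $\varphi(\sigma\times\{\xi_j\})$ and $\varphi(\sigma\times I_j)$.
Here $1\le j\le M$, and $\sigma$ is a cell of the lattice on $\Delta^{n-1}$.

Call a generating family \emph{unisolvent} if, for every $k$ and every $f=(f_0,\dots,f_M)$ with $f_0=0$, there is exactly one $E_kf\in U_k$ with $(E_kf)(\xi_j)=f_j$ for all $j$.
We also apply $E_k$ to sequences of forms.

\begin{theorem}
\label{thm:unisolvent}
For a unisolvent family, the integrals over the $k$-cells of the lattice are unisolvent degrees of freedom for $X^k(\Delta^n)$.
In the dual basis, $\dd$ is the incidence matrix of the lattice.
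\end{theorem}
\begin{proof}
For $k\ge1$, every $\omega\in X^k(\Delta^n)$ has a unique representation
\begin{equation}
 \label{eq:rep}
 \omega=E_kf+\dd(E_{k-1}g),\qquad f_j\in X^k(\Delta^{n-1}),\quad g_j\in X^{k-1}(\Delta^{n-1}),\quad f_0=0,\quad g_0=0.
\end{equation}
The first term is absent if $k=n$.
Put $u_j=f_j+\dd g_j$.
The integrals of $\omega$ over $\varphi(\sigma\times\{\xi_j\})$ and $\varphi(\sigma\times I_j)$ are $\int_\sigma u_j$ and $\int_\sigma(g_j-g_{j-1})$, respectively.
By induction, they can be prescribed freely, and they determine $u$ and $g$, hence $f$.
For $k=0$, write $\omega=c+E_0f$ and argue in the same way with $u_j=c+f_j$.
The last claim is Stokes' theorem.
\end{proof}

The \emph{low-order family} $U_k^0$ consists of the continuous functions that are multiples of $t^{k+1}$ on $I_1$ and linear on $I_2,\dots,I_M$.
It is unisolvent, and it generates the usual mapped lowest-order elements on the lattice cells.
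For $d=2$, these are the low-order spaces of \cite{Pazner}.
For $d=3$, the cells are hexahedra, prisms, pyramids, and tetrahedra.

\subsection{Construction of global spaces}

Let $\T$ be a conforming, shape-regular simplicial mesh in $\R^d$.
Number its vertices, and map $\Delta^d$ onto each $K\in\T$ by the order-preserving affine map.
The lattices then agree on common facets and form a refined mesh $\T_0$.
Let $X_h^k$ consist of the forms that are elementwise in the mapped space $X^k(\Delta^d)$ and have single-valued traces.
By Proposition~\ref{prop:trace}, this space is conforming.
For a unisolvent family, its degrees of freedom are the integrals over the $k$-cells of $\T_0$.
We write $X_0^k$ for the space generated by the low-order family.
It has the same degrees of freedom as $X_h^k$.

\begin{remark}[Sum factorization]
The high-order families used below consist of polynomials of degree $\mathcal O(N)$, and $M\approx N$.
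On affine elements, Gauss rules on the cube with $\mathcal O(N)$ points per direction are therefore exact.
Formula \eqref{eq:rep} evaluates a form by univariate operations, so applying an operator costs $\mathcal O(N^{d+1})$ operations per element.
The low-order matrices have $\mathcal O(N^d)$ nonzeros per element.
\end{remark}

\section{Low-order-refined preconditioning}
\label{sec:lor}

Given constants $\mu_K,\nu_K\ge0$, consider the quadratic form
\[
 \sum_{K\in\T}\mu_K\|\omega\|_{L^2(K)}^2+\nu_K\|\dd\omega\|_{L^2(K)}^2.
\]
Let $A$ and $A_0$ be its matrices on $X_h^k$ and $X_0^k$, in the bases dual to the degrees of freedom.
All our estimates hold element by element, so essential boundary conditions may be imposed.
Condition numbers of singular pairs are taken modulo the common kernel.

\subsection{Norm and spectral equivalences}

\begin{theorem}
\label{thm:main}
For every $d\ge1$ there is a constant $C_d$ with the following property.
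For every $N\ge1$ there are a lattice with
\[
 M\le N+C_d\log(N+1)
\]
and a unisolvent family with $t^{k+1}\PP^{N-1}\subseteq U_k\subseteq\PP^{C_dN}$, for which
\[
 v^TAv\approx v^TA_0v\qquad\text{for all }v.
\]
For $k=0$ and $k=d$, this holds for all $\mu_K,\nu_K\ge0$.
For $0<k<d$, it holds whenever $\nu_K\ge h_K^2N^{-4}\mu_K$, where $h_K=\operatorname{diam}K$.
In these cases, $\kappa(A_0^{-1}A)\approx1$.

For fixed $\delta>0$, the same conclusions hold on the Gauss--Lobatto lattice with $M=N+d+\lceil\delta N\rceil$, with all constants depending also on $\delta$.
\end{theorem}

The spaces contain $\Pp_N^-\Lambda^k$ by Proposition~\ref{prop:poly}, and for $d=2$ they contain the spaces of \cite{Pazner}.
The choice $\mu_K=0$ is always allowed.
For an implicit step $\Delta t$ of Maxwell's equations with unit wave speed, the condition on the coefficients reads $\Delta t\gtrsim h_KN^{-2}$.

We reduce the theorem to univariate estimates.
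Throughout, let
\[
 t=\sin^2(\theta/2),\qquad \eps=N^{-2},\qquad h(t)=N^{-1}\sqrt{(t+\eps)(1-t+\eps)}.
\]
A lattice is \emph{Chebyshev-like} if its angles $\theta_j\in[0,\pi]$ satisfy $\theta_j-\theta_{j-1}\approx1/N$.
Then $\xi_1\approx\eps$ and $h_j\approx h(t)\gtrsim\eps$ on $I_j$.
Define $(Df)_0=0$, $(Df)_j=(f_j-f_{j-1})/h_j$, and
\[
 [f]_{(b)}^2=\sum_{j=0}^Mh(\xi_j)(\xi_j+\eps)^b\|f_j\|^2.
\]
For exponents in a fixed range, we have
\begin{equation}
 \label{eq:disc-inverse}
 \eps[Df]_{(b)}\lesssim[f]_{(b)},\qquad [f]_{(b+2)}\lesssim[f]_{(b)}.
\end{equation}

A unisolvent family on a Chebyshev-like lattice is \emph{stable} if, for $0\le k\le d-1$, all integers $b\le d$, and all $f$ with $f_0=0$,
\begin{align}
 \label{eq:S1} \|E_kf\|_{(b)}&\approx[f]_{(b)},&&b\ge-2k-2,\\
 \label{eq:S2} \|(E_kf)'\|_{(b)}&\approx[Df]_{(b)},&&b\ge-2k,\\
 \label{eq:S3} \|(E_k-E_{k-1})f\|_{(b)}&\lesssim\eps[Df]_{(b)},&&b\ge-2k,\ k\ge1,\\
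 \label{eq:S4} \|c+E_0f\|_{(b)}&\approx[c+f]_{(b)},&&b\ge0,\ c\in\R.
\end{align}
By expansion in an orthonormal basis, these estimates extend to data in a Hilbert space.

\begin{lemma}
\label{lem:stable}
The low-order family is stable on every Chebyshev-like lattice.
There are Chebyshev-like lattices of both kinds described in Theorem~\ref{thm:main} that carry a stable family with $t^{k+1}\PP^{N-1}\subseteq U_k\subseteq\PP^{C_dN}$.
\end{lemma}

The first statement follows by integrating over each $I_j$, since $t\approx\xi_j$ on $I_j$ for $j\ge2$.
For \eqref{eq:S3}, note that the difference is supported in $I_1$, where it equals $\xi_1(Df)_1\big((t/\xi_1)^{k+1}-(t/\xi_1)^k\big)$.
The second statement is proved in Section~\ref{sec:interp}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The induction over the dimension uses the norm
\[
 \iii\omega\iii^2=\|\omega\|^2+\eps^2\|\dd\omega\|^2.
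\]
Take two stable families on the same lattice, and let $\omega$ and $\widetilde\omega$ be $k$-forms on $\Delta^n$, one from each, with the same degrees of freedom.
We claim that $\iii\omega\iii\approx\iii\widetilde\omega\iii$, and also that $\|\omega\|\approx\|\widetilde\omega\|$ if $k=0$.
This is trivial for $n=0$.
Assume it for $n-1$.

Let $k\ge1$ and $b=n-1-2k$, and use \eqref{eq:rep}.
If $k=n$, then $f=u=0$, and all terms below involving them are absent.
The components of $\omega$, and its derivative, are
\[
 \alpha=E_{k-1}u+(E_k-E_{k-1})f,\qquad \beta=(E_{k-1}g)',\qquad
 \dd\omega=E_k(\dd u)+\dd t\wedge(E_kf)',
\]
where $\dd u=(\dd u_j)_j=\dd f$.
We have $b\ge-2k$ if $k<n$, and $b+2\ge-2(k-1)$ in all cases.
So \eqref{eq:cone-norm}, \eqref{eq:S1}, and \eqref{eq:S2} give
\[
 \|\dd\omega\|^2\approx[\dd u]_{(b-2)}^2+[Df]_{(b)}^2,\qquad
 \|\beta\|_{(b+2)}\approx[Dg]_{(b+2)},\qquad
 \|E_{k-1}u\|_{(b)}\approx[u]_{(b)}.
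\]
By \eqref{eq:S3}, $\|\alpha-E_{k-1}u\|_{(b)}\lesssim\eps[Df]_{(b)}\lesssim\eps\|\dd\omega\|$.
Therefore
\begin{equation}
 \label{eq:recursion}
 \iii\omega\iii^2\approx[u]_{(b)}^2+[Dg]_{(b+2)}^2+\eps^2[\dd u]_{(b-2)}^2+\eps^2[Df]_{(b)}^2,
\end{equation}
where the entries of each sequence are measured in $L^2(\Delta^{n-1})$.

Now measure the entries in the norm $\iii\cdot\iii$ on $\Delta^{n-1}$ instead.
Since $\dd g=u-f$ and $\dd f=\dd u$, this increases the right side of \eqref{eq:recursion} by
\[
 \eps^2[\dd u]_{(b)}^2+\eps^2[Du-Df]_{(b+2)}^2+\eps^4[D\dd u]_{(b)}^2.
\]
By \eqref{eq:disc-inverse}, the increase is bounded by a constant times the right side itself.
Thus \eqref{eq:recursion} remains true with the new norm on the entries.
By the proof of Theorem~\ref{thm:unisolvent}, the forms $u_j$, $g_j$, $f_j$, and $\dd u_j$ have the same degrees of freedom as their counterparts for $\widetilde\omega$.
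The induction hypothesis now gives $\iii\omega\iii\approx\iii\widetilde\omega\iii$.

For $k=0$, \eqref{eq:S4} gives $\|\omega\|\approx[u]_{(n-1)}$, so $\|\omega\|\approx\|\widetilde\omega\|$ by induction.
For any $k$, the forms $\dd\omega$ and $\dd\widetilde\omega$ are closed and have the same degrees of freedom.
The case of positive form degree therefore gives
\begin{equation}
 \label{eq:stiffness}
 \|\dd\omega\|\approx\|\dd\widetilde\omega\|.
\end{equation}
This completes the induction.

Finally, let $\omega$ be the pullback to $\Delta^d$ of a form on $K$.
By scaling, the contribution of $K$ to the quadratic form is comparable to
\[
 h_K^{d-2k}\big(\mu_K\|\omega\|^2+\nu_Kh_K^{-2}\|\dd\omega\|^2\big).
\]
For $0<k<d$, the hypothesis makes this a nonnegative combination of $\iii\omega\iii^2$ and $\|\dd\omega\|^2$.
For $k=0$ and $k=d$, the claim controls $\|\omega\|$ itself.
Apply the claim and \eqref{eq:stiffness} to the two families of Lemma~\ref{lem:stable}, and sum over $K$.
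\end{proof}

\subsection{Weighted polynomial analysis}

In this section and the next, the lattice is Chebyshev-like.
We regard functions of $t$ as even $2\pi$-periodic functions of $\theta$.
A prime always denotes the derivative in $t$.

A \emph{weight of order $r$} is a positive multiple of $(t+\eps)^{\gamma}(1-t+\eps)^{\gamma'}$ with $|\gamma|,|\gamma'|\le r$.
Since $\sqrt{t+\eps}\approx|\sin(\theta/2)|+1/N$, such a weight satisfies
\begin{equation}
 \label{eq:slow}
 w(\theta)\lesssim(1+N|\theta-\phi|)^{4r}w(\phi).
\end{equation}
We write $w(0)$ for its value at $t=0$, and we put
\[
 \|u\|_w^2=\int_0^\pi u^2w\,d\theta,\qquad [f]_w^2=\frac1N\sum_{j=0}^Mw(\xi_j)f_j^2,\qquad w_b=(t+\eps)^bNh.
\]
Thus $[f]_{w_b}=[f]_{(b)}$.
Let $Ju=(u(\xi_j))_{j=0}^M$, and let $c_n(q)$ be the coefficient of $t^n$ in the Taylor expansion of $q$ at $0$.

Fix a smooth even function $\chi$ that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$.
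Let $V_n$ be the de la Vall\'ee Poussin operator, with Fourier multiplier $\chi(l/n)$, $l\in\mathbb Z$.
It reproduces trigonometric polynomials of degree at most $n$, and its range has degree less than $2n$.
By Poisson summation, its kernel $K_n$ satisfies $|K_n|+n^{-1}|\partial_\theta K_n|\lesssim n(1+n|\theta|)^{-R}$ on $[-\pi,\pi]$ for every fixed $R$.
Define
\[
 \Mx u(\theta)=N\int_{-\pi}^\pi(1+N|\phi|)^{-R}|u(\theta-\phi)|\,d\phi.
\]
For $n\approx N$, it follows that
\begin{equation}
 \label{eq:V}
 |V_nu|+N^{-1}|\partial_\theta V_nu|\lesssim\Mx u,\qquad |V_nu-u|\lesssim N^{-1}\Mx(\partial_\theta u).
\end{equation}
The second bound uses $\int K_n=1$ and the decay of the tail integrals of $K_n$.
Take $R$ large in terms of the order of $w$.
If $|u|$ is even, then \eqref{eq:slow} and the Cauchy--Schwarz inequality give
\begin{equation}
 \label{eq:max}
 \frac1N\sum_{j=1}^Mw(\xi_j)\max_{I_j}(\Mx u)^2\lesssim\|u\|_w^2.
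\end{equation}

The next inequalities are of a standard type; see \cite{MT} for general doubling weights.

\begin{lemma}
\label{lem:poly}
Let $q$ be a polynomial of degree $\mathcal O(N)$, and let $w$ be a weight of fixed order.
Then, for fixed $n\ge1$,
\begin{gather}
 \label{eq:P1} \frac1N\sum_{j=1}^Mw(\xi_j)\max_{I_j}q^2\lesssim\|q\|_w^2,\\
 \label{eq:P2} \|q'\|_w\lesssim N^{-1}\|\partial_\theta q\|_{w/h^2}\lesssim\|q\|_{w/h^2},\\
 \label{eq:P3} \eps^{2n}c_n(q)^2\,w(0)/N\lesssim\min\{\|q\|_w^2,\ \eps^2\|q'\|_w^2\}.
\end{gather}
If $t^m$ divides $q$ and $b+2m\ge0$, with $b$ and $m$ fixed, then
\begin{equation}
 \label{eq:P4}
 \|q\|_{(b)}\approx\|q\|_{w_b}.
\end{equation}
\end{lemma}
\begin{proof}
We have $q=V_lq$ for some $l\approx N$.
So \eqref{eq:V} and \eqref{eq:max} give \eqref{eq:P1} and the second inequality in \eqref{eq:P2}.
By \eqref{eq:P1}, the angles within $c/N$ of $0$ or $\pi$ contribute at most $Cc\|q\|_w^2$ to $\|q\|_w^2$.
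For a small fixed $c$, therefore,
\begin{equation}
 \label{eq:remez}
 \|q\|_w^2\lesssim\int_\Theta q^2w\,d\theta,\qquad\Theta=[c/N,\pi-c/N].
\end{equation}
On $\Theta$ we have $dt\approx Nh\,d\theta$ and $t\approx t+\eps$.
Applying \eqref{eq:remez} to $q'$ proves the first inequality in \eqref{eq:P2}.

For \eqref{eq:P3}, apply \eqref{eq:P1} to $q^{(n)}$ with the weight $wh^{2n}$, and note that $h(0)\approx\eps$.
Then use \eqref{eq:P2} either $n$ times, or $n-1$ times starting from the weight $wh^{2n-2}$.

The lower bound for $\|q\|_{(b)}$ follows from \eqref{eq:remez}.
For the upper bound, write $q=t^mq_1$.
Since $dt\le Nh\,d\theta$ everywhere,
$\|q\|_{(b)}=\|q_1\|_{(b+2m)}\le\|q_1\|_{w_{b+2m}}\lesssim\|q\|_{w_b}$.
The last step is \eqref{eq:remez} for $q_1$.
\end{proof}

\subsection{Stability of interpolation in many weights}
\label{sec:interp}

Put $N'=N+d-1$ and $r=4d$.
We use the Jackson-type bumps
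\[
 \psi_n(\theta)=\Big(\frac{\sin(n\theta/2)}{n\sin(\theta/2)}\Big)^{4r+2},\qquad
 \psi_{j,n}(\theta)=\psi_n(\theta-\theta_j)+\psi_n(\theta+\theta_j),
\]
where $\psi_{j,n}$ is halved for $j=0$ and $j=M$.
The function $\psi_{j,n}$ is a polynomial in $t$ of degree at most $(2r+1)(n-1)$.
On $[0,\pi]$, it satisfies $0\le\psi_{j,n}\lesssim(1+n|\theta-\theta_j|)^{-4r-2}$.

We first recover polynomials from their samples.
The quadrature rule in the following proof is a rational Gauss--Chebyshev rule of a known kind \cite{Clark,VBG}.
What matters here is the dyadic placement of its poles.

\begin{lemma}
\label{lem:left-inverse}
There is a Chebyshev-like lattice with $M\le N+C_d\log(N+1)$, and a linear map $L$ from $\R^{M+1}$ to piecewise polynomials, such that
\[
 LJp=p\quad(p\in\PP^{N'}),\qquad \|Lf\|_w\lesssim[f]_w\quad\text{for all weights of order }r.
\]
Such a map also exists on the Gauss--Lobatto lattice with $M=N+d+\lceil\delta N\rceil$.
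\end{lemma}
\begin{proof}
Suppose that $[0,1]$ is partitioned into intervals $Q$, on each of which every weight of order $r$ is comparable to a constant $w_Q$.
Suppose also that there are numbers $\lambda_{Qj}\ge0$ with
\begin{equation}
 \label{eq:local}
 \int_Qp^2\,d\theta\lesssim\frac1N\sum_j\lambda_{Qj}\,p(\xi_j)^2\quad(p\in\PP^{N'}),\qquad
 \sum_Qw_Q\lambda_{Qj}\lesssim w(\xi_j).
\end{equation}
Let $p_Q\in\PP^{N'}$ minimize $\sum_j\lambda_{Qj}(f_j-p(\xi_j))^2$, and put $Lf=p_Q$ on $Q$.
The minimizer is unique by \eqref{eq:local}, so $L$ is linear and $LJp=p$.
Orthogonal projections are contractions, so
\[
 \|Lf\|_w^2\lesssim\sum_Q\frac{w_Q}N\sum_j\lambda_{Qj}\,p_Q(\xi_j)^2\le\sum_Q\frac{w_Q}N\sum_j\lambda_{Qj}f_j^2\lesssim[f]_w^2.
\]
It remains to establish \eqref{eq:local} for the two lattices.

\textbf{The logarithmic lattice.}
Let $m=r+1$ and $\mathcal S=\{2^{-i}:i\ge0,\ 2^{-i}\ge\eps\}$.
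For $s\in\mathcal S$, define $z_s\in(0,1)$ by $(1-z_s)^2=4sz_s$.
With $z=e^{i\theta}$, we have
\begin{equation}
 \label{eq:joukowski}
 t=\frac{2-z-z^{-1}}4,\qquad t+s=\frac{(1-z_sz)(1-z_s/z)}{4z_s}.
\end{equation}
Consider the Blaschke product
\[
 B(z)=z^{N+d}\prod_{s\in\mathcal S}\Big(\frac{z^2-z_s^2}{1-z_s^2z^2}\Big)^m,\qquad B(e^{i\theta})=e^{i\Phi(\theta)},\quad\Phi(0)=0.
\]
Its degree is $M=N+d+2m|\mathcal S|$.
The phase $\Phi$ is odd, and $\Phi(\pi)=M\pi$.
Moreover, $\partial_\theta\Phi$ equals $N+d$ plus $m$ times the sum of the Poisson kernels at the points $\pm z_s$.
Each kernel is positive and at most $(1+z_s)/(1-z_s)\le\sqrt{2/s}$.
Summing over $s$ gives $\partial_\theta\Phi\approx N$.
The angles $\theta_j=\Phi^{-1}(j\pi)$ thus define a Chebyshev-like lattice.

Let
\[
 G_s(t)=\Big(\frac{s(t+\eps)(1-t+\eps)}{(t+s)^2}\Big)^m,
\]
and let $F=p^2G_s(t)$ or $F=p^2G_s(1-t)$, with $p\in\PP^{N'}$.
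In the unit disk, $F$ has a pole of order at most $2N'$ at $z=0$, one of order at most $2m$ at $z_s$ or $-z_s$, and no others.
So for $l\ge1$, the function $FB^{2l}$ is analytic in the closed disk and vanishes at $0$.
Hence $\int_{-\pi}^\pi FB^{2l}\,d\theta=0$, and by conjugation this holds for all $l\ne0$.
Poisson summation, applied to $F/\partial_\theta\Phi$ as a smooth periodic function of $\Phi$, gives
\[
 \pi\sum_{j=1-M}^M\frac{F(\theta_j)}{\partial_\theta\Phi(\theta_j)}=\sum_{l\in\mathbb Z}\int_{-\pi}^\pi FB^{2l}\,d\theta=\int_{-\pi}^\pi F\,d\theta.
\]

Partition $[0,1/2]$ into intervals $Q_s$, $s\in\mathcal S$, on which $t+\eps\approx s$, and put $\lambda_{Q_sj}=G_s(\xi_j)$.
Treat $[1/2,1]$ by reflection.
Since $G_s\approx1$ on $Q_s$, the quadrature rule gives the first part of \eqref{eq:local}.
For the second part, note that
\[
 G_s(t)\approx\min\Big\{\frac s{t+\eps},\frac{t+\eps}s\Big\}^m(1-t+\eps)^m.
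\]
As $m>r$, summing geometric series gives $\sum_ss^\gamma G_s(t)\lesssim(t+\eps)^\gamma(1-t+\eps)^{\gamma'}$ for $|\gamma|,|\gamma'|\le r$.

\textbf{The Gauss--Lobatto lattice.}
We use the standard facts that this lattice is Chebyshev-like, that its quadrature rule is exact on $\PP^{2M-1}$, and that its quadrature weights satisfy $\rho_j\approx h(\xi_j)$; see \cite{BM,CGQ}.
Take $Q=I_i$ and $n=\lceil cN\rceil$.
For a small fixed $c>0$, the bump $\psi_{i,n}$ has degree at most $\delta N$ and satisfies $\psi_{i,n}\gtrsim1$ on $I_i$.
Then $p\psi_{i,n}\in\PP^{M-1}$, and \eqref{eq:P4} gives
\[
 \int_{I_i}p^2\,d\theta\lesssim\frac{\|p\psi_{i,n}\|_{w_0}^2}{Nh(\xi_i)}
 \approx\frac1{Nh(\xi_i)}\sum_j\rho_j\psi_{i,n}(\xi_j)^2p(\xi_j)^2.
\]
The numbers $\lambda_{ij}=\rho_j\psi_{i,n}(\xi_j)^2/h(\xi_i)$ are $\mathcal O((1+|i-j|)^{-8r-2})$.
So \eqref{eq:local} follows from \eqref{eq:slow}.
\end{proof}

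We next turn $L$ into an interpolation operator.
Trading a higher degree for stability is the principle of de la Vall\'ee Poussin interpolation; see \cite{OT} and its references.
The derivative estimate follows the pattern of \cite{BM}.

\begin{lemma}
\label{lem:interp}
On either lattice of Lemma~\ref{lem:left-inverse}, there is a linear map $E$ from $\R^{M+1}$ to polynomials of degree $\mathcal O(N)$, with $JEf=f$ and $EJp=p$ for all $p\in\PP^{N'}$.
It satisfies $\|Ef\|_w\approx[f]_w$ for weights of order $r$, and $\|(Ef)'\|_w\approx[Df]_w$ for weights of order $r-1$.
\end{lemma}
\begin{proof}
Let $\Psi f=\sum_jf_j\psi_{j,n}$ with $n=\Lambda N$, where $\Lambda$ is a large fixed integer.
The entries of the matrix $J\Psi-I$ are bounded by $C\Lambda^{-4r-2}(1+|i-j|)^{-4r-2}$, with $C$ independent of $\Lambda$.
By \eqref{eq:slow} and the Schur test, we can choose $\Lambda$ so that this matrix has norm at most $1/2$ in every norm $[\cdot]_w$ of order $r$.
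The Schur test also gives $\|\Psi f\|_w\lesssim[f]_w$.
Define
\[
 E=V_{N'}L+\Psi(J\Psi)^{-1}(I-JV_{N'}L).
\]
Then $JE=I$, and $EJp=p$ for $p\in\PP^{N'}$.
The bound $\|Ef\|_w\lesssim[f]_w$ follows from Lemma~\ref{lem:left-inverse}, \eqref{eq:V}, and \eqref{eq:max}.
Both lower bounds follow from \eqref{eq:P1}, since $|(Df)_j|\le\max_{I_j}|(Ef)'|$.

For the remaining bound, let $\bar f$ be the even periodic interpolant of $f$ that is piecewise linear in $\theta$.
On $I_j$ we have $|\partial_\theta\bar f|\approx Nh\,|(Df)_j|$, so $N^{-1}\|\partial_\theta\bar f\|_{w/h^2}\approx[Df]_w$.
Put $p=V_{N'/2}\bar f\in\PP^{N'}$.
Convolution commutes with $\partial_\theta$, so \eqref{eq:P2}, \eqref{eq:V}, and \eqref{eq:max} give
\[
 \|p'\|_w+[f-Jp]_{w/h^2}\lesssim N^{-1}\|\partial_\theta\bar f\|_{w/h^2}\approx[Df]_w.
\]
Now $Ef=p+E(f-Jp)$, and $w/h^2$ has order $r$.
By \eqref{eq:P2},
\[
 \|(Ef)'\|_w\lesssim\|p'\|_w+\|E(f-Jp)\|_{w/h^2}\lesssim[Df]_w.\qedhere
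\]
\end{proof}

\begin{proof}[Completion of the proof of Lemma~\ref{lem:stable}]
Let $\ell=E(1,0,\dots,0)$.
For $f_0=0$, define
\begin{equation}
 \label{eq:Ek}
 E_0f=Ef,\qquad E_kf=E_{k-1}f-c_k(E_{k-1}f)\,t^k\ell\quad(1\le k\le d-1),
\end{equation}
and let $U_k$ be the range of $E_k$.
The polynomial $t^k\ell$ vanishes at all lattice points, and $\ell(0)=1$.
Hence $E_kf$ interpolates $f$ and is divisible by $t^{k+1}$.
If $p\in t^{k+1}\PP^{N-1}\subseteq\PP^{N'}$, then $EJp=p$ and all the corrections vanish, so $p\in U_k$.

Let $w$ have order $2d$, and let $1\le n\le d-1$.
The weights $w(t+\eps)^{2n}$ and $w(t+\eps)^{2n}/h^2$ have order $r$.
Lemma~\ref{lem:interp} and \eqref{eq:P2} therefore give
\begin{equation}
 \label{eq:bubble}
 \|t^n\ell\|_w^2+\eps^2\|(t^n\ell)'\|_w^2\lesssim\eps^{2n}w(0)/N.
\end{equation}
Combining this with \eqref{eq:P3}, we obtain by induction on $k$
\[
 \|E_kf\|_w\lesssim[f]_w,\qquad\|(E_kf)'\|_w\lesssim[Df]_w,\qquad\|(E_k-E_{k-1})f\|_w\lesssim\eps[Df]_w.
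\]
The reverses of the first two bounds follow from \eqref{eq:P1}.
Now take $w=w_b$, which has order $2d$ for $-2d\le b\le d$.
The three polynomials are divisible by $t^{k+1}$, $t^k$, and $t^k$, respectively.
So \eqref{eq:P4} yields \eqref{eq:S1}--\eqref{eq:S3}.
It also yields \eqref{eq:S4}, because $c+E_0f=E(c+f)$.
\end{proof}

\subsection{Mass preconditioning}
\label{sec:mass}

The condition on the coefficients in Theorem~\ref{thm:main} cannot be relaxed for the spaces just constructed.

\begin{proposition}
\label{prop:threshold}
On $\Delta^2$, with $k=1$, $\mu=1$, and $N\ge4$, the family \eqref{eq:Ek} gives
\[
 \kappa(A_0^{-1}A)\gtrsim\frac{N^{-4}}{N^{-8}+\nu}.
\]
In particular, the condition number is unbounded if $\nu N^4\to0$.
\end{proposition}
\begin{proof}
The form $\dd x_2$ lies in both spaces, so the smallest eigenvalue is at most $1$.
Let $p=t(1-t/\xi_1)\psi_{0,n}$, where $n=\lceil cN\rceil$ and $c$ is so small that $p\in\PP^N$.
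Put $G=Jp$.
Then $G_0=G_1=0$, $E_0G=p$, and $c_1(p)=1$.
The decay of $\psi_{0,n}$ gives $[DG]_{(b)}^2\lesssim[G]^2_{w_b/h^2}\lesssim\eps^{b+1}$ for $b=\pm1$.

In \eqref{eq:rep}, take $g_j=G_j\ell(x)$ and $f=-\dd g$, so that $u=0$.
Then $\alpha=t\ell(t)\,\dd\ell(x)$, and
$\|\omega\|^2\gtrsim\|\ell\|_{(1)}^2\|\ell'\|_{(0)}^2\approx\eps^2\eps^{-1}=\eps$.
For the low-order counterpart $\omega_0$, the function $\ell$ is replaced by a hat function $\ell_0$, and $\alpha=0$ because $G_1=0$.
Hence
\[
 \|\omega_0\|^2\approx[DG]_{(1)}^2\|\ell_0\|^2\lesssim\eps^3,\qquad
 \|\dd\omega_0\|^2\approx[DG]_{(-1)}^2\|\ell_0'\|^2\lesssim\eps^{-1}.
\]
The largest eigenvalue is thus at least of order $\eps/(\eps^3+\nu/\eps)$.
\end{proof}

The loss arises because $U_k\not\subseteq U_{k-1}$, and a small enrichment removes it.
Let
\[
 \widehat U=U_0\oplus\operatorname{span}\{t\ell,\dots,t^{d-1}\ell\}.
\]
Let $\widehat U^0$ consist of the continuous functions that vanish at $0$, have degree at most $d$ on $I_1$, and are linear on $I_2,\dots,I_M$.
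The lattice values and the coefficients $c_1,\dots,c_{d-1}$ are unisolvent for both $\R\oplus\widehat U^0$ and $\R\oplus\widehat U$.
Let $S$ be the isomorphism from the first space to the second that preserves them.

The subspaces $\widehat U_k^0\subseteq\widehat U^0$ and $\widehat U_k\subseteq\widehat U$ defined by $c_1=\dots=c_k=0$ form two nested generating families.
They contain $U_k^0$ and $U_k$, and $S\widehat U_k^0=\widehat U_k$.
Define a map $T$ between the complexes they generate, recursively, by
\[
 T1=1,\qquad T(a\eta)=(Sa)\,T\eta,\qquad T\dd(a\eta)=\dd T(a\eta).
\]
It commutes with traces, because $S$ preserves endpoint values.
It is therefore an isomorphism of the global complexes.

\begin{theorem}
\label{thm:mass}
For every $k$, every $K\in\T$, and every $k$-form $\omega$ of the enriched low-order complex, $\|T\omega\|_{L^2(K)}\approx\|\omega\|_{L^2(K)}$.
In bases that correspond under $T$, the enriched matrices are thus spectrally equivalent for all $k$ and all $\mu_K,\nu_K\ge0$.
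\end{theorem}
\begin{proof}
For $a$ in $\widehat U_k$ or $\widehat U_k^0$, we claim that
\begin{align*}
 \|a\|_{(b)}^2&\approx[Ja]_{(b)}^2+\sum_{n=1}^{d-1}\eps^{b+2n+1}c_n(a)^2,&&-2k-2\le b\le d,\\
 \|a'\|_{(b)}^2&\approx[DJa]_{(b)}^2+\sum_{n=1}^{d-1}\eps^{b+2n-1}c_n(a)^2,&&-2k\le b\le d.
\end{align*}
For $b\ge0$, the first equivalence also allows a constant to be added to $a$.
For $\widehat U_k^0$, all this follows by scaling on each $I_j$.
For $\widehat U_k$, the lower bounds follow from Lemma~\ref{lem:poly}.
For the upper bounds, start from $EJa$ and add multiples of $t\ell,\dots,t^{d-1}\ell$ in turn, so as to match $c_1(a),\dots,c_{d-1}(a)$.
The result is $a$.
Each step is controlled in the weight $w_b$ by \eqref{eq:P3} and \eqref{eq:bubble}, and \eqref{eq:P4} converts the norms.
Thus $S$ preserves each of these norms up to constants.

Now let $1\le k\le n$.
Because the families are nested, a low-order $k$-form on $\Delta^n$ can be written as $\omega=\alpha+\dd t\wedge\partial_t\gamma$, where both $\alpha$ and $\gamma$ have their $t$-dependence in $\widehat U_{k-1}^0$.
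Moreover,
\[
 T\omega=(S\otimes T)\alpha+\dd t\wedge\partial_t(S\otimes T)\gamma.
\]
The exponents in \eqref{eq:cone-norm} lie in the ranges above for the index $k-1$; recall that $\alpha=0$ if $k=n$.
Induction on $n$ gives $\|T\omega\|\approx\|\omega\|$.
For $k=0$, use $T\omega=(S\otimes T)\omega$ and the first equivalence.
The statement about matrices follows from $T\dd=\dd T$.
\end{proof}

\subsection{Choice of lattice points}
\label{sec:lower}

We finally show that the oversampling in Theorem~\ref{thm:main} has the optimal order.
The space $X^0(\Delta^d)$ depends only on $U_0$.
Its definition makes sense for any space of Lipschitz functions vanishing at $0$.

\begin{theorem}
\label{thm:lower}
Let $d\ge3$ and $N\ge4$, and let $0=\xi_0<\dots<\xi_M=1$ be arbitrary.
Let $U_0\supseteq t\PP^{N-1}$ be any space of Lipschitz functions vanishing at $0$ for which the values at $\xi_1,\dots,\xi_M$ are unisolvent.
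Then the Laplace stiffness matrices on $\Delta^d$ satisfy
\[
 \kappa(A_0^{-1}A)\gtrsim\frac{\log N}{M-N+1},
\]
with a constant depending only on $d$.
\end{theorem}

For each of about $\log N$ scales, we find a rational function whose samples stay away from those of all polynomials.
We then count dimensions by a trace argument, in the spirit of Landau \cite{Landau}.
We need the following bound on the growth of a polynomial outside $[0,1]$.
Put $\sigma_s(t)=t/(t+s)$.

\begin{lemma}
\label{lem:growth}
Let $s=\sinh^2(\lambda/2)$ with $N^{-1/2}\le\lambda\le1$.
If $q\in\PP^N$ and $q(1)=0$, then
\[
 |q(-s)|\lesssim N^{-1}e^{N\lambda}\|\sigma_sq'\|_{(0)}.
\]
\end{lemma}
\begin{proof}
Normalize $\|\sigma_sq'\|_{(0)}=1$.
Use \eqref{eq:joukowski}, in which now $z_s=e^{-\lambda}$.
The function $F(z)=z^{N-1}q'(t(z))$ is a polynomial in $z$, and $z=e^{-\tau}$ corresponds to $t=-\sinh^2(\tau/2)$.
Let
\[
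 H(z)=(1-z)^2(1-z_sz)^{-2}(1-z^2)^{1/2}.
\]
On the unit circle, $|H|^2\approx\sigma_s^2|\sin\theta|$, so $FH$ has norm $\approx1$ in the Hardy space $H^2$.
Hence $|F(z)H(z)|\lesssim(1-|z|^2)^{-1/2}$ in the disk.
For $z=e^{-\tau}$ with $\lambda/2\le\tau\le\lambda$, we have $|H(z)|\approx\lambda^{1/2}$, and so $|q'(t)|\lesssim\lambda^{-1}e^{N\tau}$.
Since $|dt|\lesssim\lambda\,d\tau$, the integral of $|q'|$ over this range is $\mathcal O(N^{-1}e^{N\lambda})$.

On $[0,1]$, the Markov and Nikolskii inequalities give
\[
 \max|q'|\le\max|(tq')'|\lesssim N^3\|tq'\|_{(0)}\lesssim N^3.
\]
By the maximum principle for $F$, $|q'|\lesssim N^3e^{N\lambda/2}$ on $[-\sinh^2(\lambda/4),1]$.
This is $\mathcal O(N^{-1}e^{N\lambda})$, because $N\lambda\ge\sqrt N$.
Integrating $q'$ from $1$ to $-s$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\Gamma$ be the largest eigenvalue of $A_0^{-1}A$.
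The function $x_d$ lies in both spaces, so $\kappa(A_0^{-1}A)\ge\Gamma$.
Write $\Pi$ for piecewise linear interpolation at the points $\xi_j$.
We will use Hardy's inequality: $\|v\|_{(0)}\le2\|v'\|_{(2)}$ if $v(1)=0$.

\textbf{Step 1: two weights.}
Let $a\in\R\oplus U_0$ with $a(1)=0$, and let $b\in\{0,2\}$.
In cube coordinates, the function $a(t_{b+1})t_{b+2}\cdots t_d$ lies in $X^0(\Delta^d)$.
Its low-order counterpart is obtained by replacing $a$ with $\Pi a$.
By \eqref{eq:cone-norm}, their energies are bounded below by a multiple of $\|a'\|_{(b)}^2$ and above by a multiple of $\|\Pi a\|_{(b)}^2+\|(\Pi a)'\|_{(b)}^2$, respectively.
Hardy's inequality gives
\begin{equation}
 \label{eq:two-weights}
 \|a'\|_{(b)}^2\lesssim\Gamma\|(\Pi a)'\|_{(b)}^2,\qquad b=0,2.
\end{equation}
Adding a constant removes the condition $a(1)=0$.

Given $s>0$, split $a=a_1+a_2$ in $\R\oplus U_0$, so that $(\Pi a_1)'$ is supported on the $I_j$ with $\xi_j\le s$ and $(\Pi a_2)'$ on the others.
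On the former intervals, $\sigma_s\ge t/(2s)$.
On the right half of each of the latter, $\sigma_s\ge1/3$.
Everywhere, $\sigma_s\le\min\{t/s,1\}$.
Applying \eqref{eq:two-weights} to $a_1$ with $b=2$ and to $a_2$ with $b=0$, we get
\begin{equation}
 \label{eq:interpolated}
 \|\sigma_sa'\|_{(0)}^2\lesssim\Gamma\|\sigma_s(\Pi a)'\|_{(0)}^2.
\end{equation}

\textbf{Step 2: rational functions.}
Let $\mathcal H$ be the space of continuous piecewise linear functions vanishing at $1$, with norm $\|v\|_{\mathcal H}=\|v'\|_{(2)}$.
Let $q\in\PP^N$ with $q(1)=0$, and put $v=\Pi\big(q/(t+s)\big)\in\mathcal H$.
On $I_j$,
\[
 (\Pi q)'=(\xi_{j-1}+s)v'+v(\xi_j).
\]
Also $\sum_jh_jv(\xi_j)^2\le4\|v\|_{(0)}^2\le16\|v\|_{\mathcal H}^2$.
Hence $\|\sigma_s(\Pi q)'\|_{(0)}\lesssim\|v\|_{\mathcal H}$.
For $s$ and $\lambda$ as in Lemma~\ref{lem:growth}, that lemma and \eqref{eq:interpolated} now give
\begin{equation}
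 \label{eq:pole}
 Ne^{-N\lambda}|q(-s)|\lesssim\Gamma^{1/2}\big\|\Pi\big(q/(t+s)\big)\big\|_{\mathcal H}.
\end{equation}

\textbf{Step 3: test functions.}
Let $n$ range over the powers of two in $[1,\sqrt N]$.
Put $\lambda=1/n$ and $s=s_n=\sinh^2(\lambda/2)\approx n^{-2}$, and define
\[
 \mathcal D_n=\frac{\sin((n+\frac12)\theta)}{(2n+1)\sin(\theta/2)},\qquad
 p_n=\frac{1-t}N\,\mathcal D_n\cos\big((N-n-1)\theta\big),\qquad
 \phi_n=\frac{p_n}{t+s}.
\]
Then $p_n\in\PP^N$ and $p_n(1)=0$.
The point $t=-s$ corresponds to $\theta=i\lambda$, where $\mathcal D_n\ge1$.
Therefore $p_n(-s)\gtrsim N^{-1}e^{N\lambda}$.
On $[0,1]$ we have $|\mathcal D_n|+n^{-1}|\partial_\theta\mathcal D_n|\lesssim\sqrt{s/(t+s)}$, and consequently
\begin{equation}
 \label{eq:phi}
 |\phi_n|\lesssim\frac1{Ns},\qquad t|\phi_n'|\lesssim e_n(t):=\frac{\sqrt s}{t+s}.
\end{equation}

Let $Z=\{\Pi p:p\in\PP^{N-1},\ p(1)=0\}$, and let $P$ be the orthogonal projection of $\mathcal H$ onto $Z^\perp$.
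Since $M\ge N$, the space $Z^\perp$ has dimension $M-N+1$.
For $p$ as in the definition of $Z$, apply \eqref{eq:pole} to $q=p_n-(t+s)p$.
Its value at $-s$ does not depend on $p$.
Minimizing over $p$ gives
\begin{equation}
 \label{eq:distance}
 \|P\Pi\phi_n\|_{\mathcal H}^2\gtrsim1/\Gamma.
\end{equation}

\textbf{Step 4: counting dimensions.}
Let $y\in\mathcal H$ have norm $1$.
We estimate $(y,\Pi\phi_n)_{\mathcal H}$ interval by interval.
If $\xi_j\le2\xi_{j-1}$, then $\xi_j\le2t$ on $I_j$, so the contribution of $I_j$ is at most $4\int_{I_j}t^2|y'||\phi_n'|\,dt$.
The remaining intervals satisfy $h_j\ge\xi_j/2$.
For them,
\[
 \sum_j\int_{I_j}t^2\big((\Pi\phi_n)'\big)^2dt\le16\max\phi_n^2\sum_jh_j\le16\max\phi_n^2.
\]
By \eqref{eq:phi},
\[
 |(y,\Pi\phi_n)_{\mathcal H}|\lesssim\int_0^1t|y'|\,e_n\,dt+\frac1{Ns_n}.
\]
We have $\sum_n(Ns_n)^{-2}\lesssim1$, because $s_n\approx n^{-2}$ and $n\le\sqrt N$.
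For $n=2^i$ and $n'=2^{i'}$, direct integration gives $\int_0^\infty e_ne_{n'}\,dt\lesssim(1+|i-i'|)2^{-|i-i'|}$.
The Gram matrix of the $e_n$ is therefore bounded, and so $\sum_n(y,\Pi\phi_n)_{\mathcal H}^2\lesssim1$.
Sum this over an orthonormal basis of $Z^\perp$ and use \eqref{eq:distance}:
\[
 \frac{\log N}\Gamma\lesssim\sum_n\|P\Pi\phi_n\|_{\mathcal H}^2\lesssim M-N+1.\qedhere
\]
\end{proof}

\begin{remark}[Gauss--Lobatto points with $M=N$]
The direct analogue of \cite{Pazner} on the tetrahedron even has $\kappa(A_0^{-1}A)\gtrsim N$.
To see this, take the function $q(x_3)$, where $q\in\PP^N$ is the Lagrange polynomial of the point $\xi_0$.
Its low-order energy is $\xi_1/6\approx N^{-2}$.
If $P_N$ is the Legendre polynomial on $[0,1]$, then $q=\pm(1-t)P_N'/(N(N+1))$.
So the coefficient of $P_N$ in the Legendre expansion of $tq'$ is $\pm N/(N+1)$.
The high-order energy $\frac12\|tq'\|_{(0)}^2$ is therefore at least of order $N^{-1}$.
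\end{remark}

\section{Conclusions}
\label{sec:conclusions}

We have extended low-order-refined equivalence for the Duffy de Rham complex from triangles to simplices of any dimension and to all form degrees.
Mass terms are included down to a sharp threshold, and without restriction after a local enrichment.
For this class of spaces, the smallest lattice that gives uniform equivalence in dimension $d\ge3$ has $N+\Theta(\log N)$ intervals per edge.

We have not optimized the constants.
The coefficient of $\log N$ in our construction is large, so the Gauss--Lobatto variant is the more natural candidate at moderate degrees.
As in \cite{Pazner}, the high-order spaces are larger than the standard ones.
We do not obtain a matrix-free transfer to $\Pp_N^-\Lambda^k$ itself, and that problem remains open.

\end{document}
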